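\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Concentration values in dimension four]{The concentration values of the $4d$ Brezis-Nirenberg equation: Nodal bubbles and nonzero weak limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Brezis-Nirenberg equation
\[
-\Delta u=\lambda u+u^3\quad\text{in }\Omega\subset\R^4,\qquad u=0\quad\text{on }\partial\Omega .
\]
Its concentration values are the parameters at which solutions of bounded energy can blow up. For radial solutions, and at the energy of one Aubin-Talenti bubble, the positive ones are Dirichlet eigenvalues. We prove that without these restrictions the concentration values of the unit ball are dense in $(0,\infty)$. We also prove that in every smooth bounded domain each eigenvalue other than the first is a limit of concentration values outside the spectrum. The blow-up is caused by a sign-changing bubble with dipole decay, which forms at a regular point of the nodal set of a nonzero weak limit.

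\vspace{2mm}\noindent{\bf Keywords:} Brezis-Nirenberg equation; Struwe decomposition; Concentration value; Sign-changing bubble.

\vspace{2mm}\noindent{\bf AMS} Subject Classification 2020: 35B33; 35B44; 35J61.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\Omega\subset\R^N$ be a smooth bounded domain. The equation
\begin{equation}\label{BN}
-\Delta u=\lambda u+|u|^{\frac4{N-2}}u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
goes back to Brezis and Nirenberg \cite{BN}. By the theorem of Struwe \cite{St}, a sequence of solutions which is bounded in $H^1_0(\Omega)$ splits into a weak limit and finitely many rescaled entire solutions, called bubbles. The theorem does not say for which $\lambda$ bubbles do occur. We use the following terminology, as in \cite{LVWW2}.

\begin{definition}
A number $\overline\lambda$ is a concentration value of $\Omega$ if there are $\lambda^j\to\overline\lambda$ and solutions $u_j$ of \eqref{BN} with $\lambda=\lambda^j$ such that $\sup_j\|\nabla u_j\|_2<\infty$ and $\|u_j\|_\infty\to\infty$.
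\end{definition}

{\bf Notation:} The distinct Dirichlet eigenvalues of $\Omega$ are $\lambda_1<\lambda_2<\cdots$, and they form the set $\sigma(-\Delta)$.

\smallskip
For $N\ge7$ and fixed $\lambda>0$, Devillanova and Solimini \cite{DS} proved that an energy bound implies an $L^\infty$ bound. In lower dimensions positive concentration values exist. For radial solutions in a ball they were determined in \cite{ABP,AGGPV}. They form a discrete set, and for $N=4,5$ they are the radial eigenvalues, the weak limit being zero. Iacopetti and Vaira \cite{IV} and Li, Vaira, Wei and Wu \cite{LVWW1} constructed such blow-up at the eigenvalues of other domains of dimension $4$ and $5$. In the converse direction, He, Liu, Wei and Wu \cite{HLWW} analysed blow-up under the bound $\|\nabla u_j\|_2^2\le S^{N/2}$, where $S$ is the Sobolev constant. They found that a positive limit parameter has to be an eigenvalue.

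These results raise the question whether, for $N=4$, compactness can be lost only at $\sigma(-\Delta)\cup\{0\}$, or at least only on a discrete set.

\subsection{Main results}
The answer is negative, already for the ball. From now on $N=4$.

\begin{theorem}\label{dense}
The concentration values of the unit ball of $\R^4$ are dense in $(0,\infty)$. More precisely, every nonempty open subinterval of $(0,\infty)$ contains a concentration value $\overline\lambda\notin\sigma(-\Delta)$ for which the blow-up sequence has a nonzero weak limit.
\end{theorem}

Thus there is no interval of parameters, however short, on which the energy of a solution controls its maximum. In a general domain a single bubble already produces concentration off the spectrum. We write $f_{\mu,\xi}(x)=\mu^{-1}f((x-\xi)/\mu)$.

\begin{theorem}\label{general}
Let $\Omega\subset\R^4$ be any smooth bounded domain, $i\ge2$ and $\ve>0$. Then $(\lambda_i-\ve,\lambda_i)\setminus\sigma(-\Delta)$ contains a concentration value $\overline\lambda$. The corresponding solutions satisfy
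\[
\big\|\nabla\big(u_j-v-Q_{\mu_j,\xi_j}\big)\big\|_{L^2(\R^4)}\to0,\qquad \mu_j\to0,\quad \xi_j\to\xi\in\Omega .
\]
Here $v\neq0$ solves \eqref{BN} with $\lambda=\overline\lambda$, and $Q$ is a sign-changing solution of $-\Delta Q=Q^3$ in $\R^4$ with $Q(y)=P\cdot y\,|y|^{-4}+O(|y|^{-4})$ at infinity. Moreover,
\begin{equation}\label{resonance}
v(\xi)=0\qquad\text{and}\qquad \overline\lambda\int_{\R^4}Q^2+4\pi^2P\cdot\nabla v(\xi)=0 .
\end{equation}
In particular $\nabla v(\xi)\ne0$.
\end{theorem}

\begin{remark}
The energy bound depends on the concentration value, and the bubbles we use have large energy. So the theorems do not conflict with the low-energy results in \cite{CP,HLWW}. We do not know whether the concentration values are dense in every domain of $\R^4$.
\end{remark}

We now describe the proofs. A sign-changing entire solution, inverted at one of its regular zeros, decays like a dipole and lies in $L^2(\R^4)$. Place it at scale $\mu$ at a zero of a solution $v$. The term $\lambda u$ changes the energy by a multiple of $\mu^2$. The interaction of the dipole with $\nabla v$ has order $\mu^{N/2}$. The two orders agree exactly when $N=4$, and \eqref{resonance} says that the two terms cancel.

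This leads us to compare a number $\gamma(Q)$, which depends only on the bubble, with the largest value $\Gamma(\lambda)$ of $|\nabla v|/\lambda$ on the nodal set of $v$. In Theorem~\ref{criterion} we show that blow-up occurs whenever $\Gamma$ crosses $\gamma(Q)$ along a suitable family of solutions. The crossing need not be transversal, and the maximum of $|\nabla v|$ may be degenerate.

The crown solutions of \cite{dPMPP} have arbitrarily small $\gamma(Q)$. It therefore remains to find families on which $\Gamma$ is small and varies enough. For Theorem~\ref{general} we take solutions bifurcating from $\lambda_i$. For Theorem~\ref{dense} we take a ring of $2n$ Aubin-Talenti bubbles of alternating signs. It exists for all large $n$ and satisfies
\[
\log\Gamma(\lambda)=-(1+o(1))\frac{n^2}{3\lambda}.
\]
Given an interval and a small $\gamma(Q)$, one can choose $n$ so that the crossing happens inside the interval. The ring then belongs to the weak limit, and the blow-up takes place between its peaks.

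\subsection{Further remarks}
Blow-up with a nonzero weak limit is known for $N=6$, where an Aubin-Talenti bubble forms at a point with $2|v(\xi)|=\lambda$; see Pistoia and Vaira \cite{PV} and \cite{LVWW2}. Relation \eqref{resonance} is a first order counterpart of this condition. On closed manifolds of dimension $3,4,5$ with a symmetry, and for suitably perturbed potentials, Premoselli and V\'etois \cite{PrV} glued a bubble to a nonzero solution.

Several ingredients of our proof are taken from earlier work. Inversion at a nodal point appears in Premoselli and Robert \cite{PR}. Sun, Wei and Yang \cite{SWY} and Fern\'andez, Medina, Neves and Pistoia \cite{FMNP} used it to solve \eqref{BN} in the $3d$ ball. Neves, Pistoia and Wang \cite{NPW} realized nondegenerate nodal profiles as $\lambda\to0$ for $N\ge5$. Alternating rings go back to Fortunato and Jannelli \cite{FJ}; see \cite{PRV} for a construction with $N=4$ and $\lambda\to0$. Gluing to degenerate solutions of an analytic functional was done by Robert and V\'etois \cite{RV}. The argument of Section~4 is modelled on the bifurcation theorem of Rabinowitz \cite{Ra}.

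\section{Preliminaries}

We set $\langle u,w\rangle=\int\nabla u\cdot\nabla w$, $\|u\|^2=\langle u,u\rangle$ and
\[
E_\lambda(u)=\frac12\|u\|^2-\frac\lambda2\int_\Omega u^2-\frac14\int_\Omega u^4 .
\]
Gradients, Hessians and orthogonal projections $\Pi$ refer to $\langle\cdot,\cdot\rangle$. The Aubin-Talenti bubble is $U(x)=\sqrt8\,(1+|x|^2)^{-1}$. We treat two settings at once.
\begin{enumerate}
\item[(S1)] $\Omega$ is arbitrary, $V=\R^4$, $\HH=H^1_0(\Omega)$, $R=\mathrm{id}$ and $\nu=1$.
\item[(S2)] $\Omega$ is the unit ball, $V=\R^2\times\{0\}$, $R$ is the rotation of $V$ by $\pi/n$ with $n\ge2$, and $\nu=2n$. All functions are radial in $(x_3,x_4)$, and $\HH$ consists of those $u\in H^1_0(\Omega)$ which also satisfy $u\circ R=-u$.
\end{enumerate}
In both settings critical points of $E_\lambda$ on $\HH$ solve \eqref{BN}. We put $\Sy f=\sum_{j=0}^{\nu-1}(-1)^jf\circ R^{-j}$.

\subsection{Nodal bubbles}
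A solution $Q\in D^{1,2}(\R^4)\setminus\{0\}$ of $-\Delta Q=Q^3$ is called nondegenerate if the kernel of $-\Delta-3Q^2$ in $D^{1,2}(\R^4)$ is the tangent space to the orbit of $Q$ under the M\"obius group \cite{DKM}. This holds for $U$ \cite{Rey}. We write $E_Q=\frac14\int Q^4$.

The group $SO(V\oplus\R)$ acts on $\mathbb S^4$. By stereographic projection it acts on entire solutions, and we denote this action by $Q\mapsto Q_A$. Let $\mathcal K_A$ be the kernel of $-\Delta-3Q_A^2$. If $Q$ is nondegenerate, then $\mathcal K_A$ is spanned by the derivatives of $(Q_A)_{\mu,\xi}$ with respect to $A$, $\mu$ and $\xi\in V$ at $(\mu,\xi)=(1,0)$. This follows from the Iwasawa decomposition of the M\"obius group of $V$, in (S2) after averaging over $O(2)$.

Since $Q$ corresponds to a smooth function on $\mathbb S^4$, we have
\begin{equation}\label{far}
Q_A(y)=\frac{M(A)}{|y|^2}+\frac{P(A)\cdot y}{|y|^4}+O(|y|^{-4}),\qquad P(A)\in V,
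\end{equation}
and this expansion can be differentiated in $y$ and $A$. Up to constants, $M$ and $P$ are the value and the gradient of that function at the point sent to infinity. Thus $dM\neq0$ where $P\ne0$. Green's formula gives
\begin{equation}\label{moments}
\int_{\R^4}Q_A^3=4\pi^2M(A),\qquad\int_{\R^4}y\,Q_A^3\,dy=2\pi^2P(A).
\end{equation}
On the compact set $\{M=0\}$ the function $L(A)=\int Q_A^2$ is continuous and positive, and it is smooth where $P\ne0$. Rotations of $V$ preserve $M$ and $L$ and rotate $P$. Define
\begin{equation}\label{gamma}
\gamma(Q)=\inf\Big\{\frac{L(A)}{4\pi^2|P(A)|}\ :\ M(A)=0,\ P(A)\ne0\Big\}.
\end{equation}
If it is finite, this infimum is attained and positive.

We use the following result of del Pino, Musso, Pacard and Pistoia \cite{dPMPP}. Its last assertion is due to Musso and Wei \cite{MW}.

\begin{theorem}\label{crown}
For all large $k$ there is an entire solution $Q_k$, radial in $(x_3,x_4)$, of the form
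\[
Q_k=U-\sum_{j\bmod k}U_{\delta_k,a_j}+\phi_k,\qquad a_j=\sqrt{1-\delta_k^2}\,\Big(\cos\frac{2\pi j}k,\sin\frac{2\pi j}k,0,0\Big).
\]
Here $C^{-1}\le k^2\delta_k\le C$ and $|\phi_k|\le o(1)\big(U+\sum_jU_{\delta_k,a_j}\big)$ in $\R^4$ as $k\to\infty$. For infinitely many $k$ the solution $Q_k$ is nondegenerate.
\end{theorem}

The next lemma is proved in the Appendix.

\begin{lemma}\label{small}
In both settings $\gamma(Q_k)\to0$ as $k\to\infty$.
\end{lemma}

\subsection{A reduction lemma}
Let $w_\theta\in\HH$ and finite dimensional subspaces $Z_\theta\subset\HH$ depend smoothly on finitely many parameters $\theta$. Let $\Lambda\ge1$. We call this family \emph{$\Lambda$-regular} if near every $\theta_0$ there are
\begin{itemize}
\item diffeomorphisms $\Phi_\theta$ of $\overline\Omega$ commuting with the symmetries, with $\Phi_{\theta_0}=\mathrm{id}$, and
\item a basis $(z_{i,\theta})$ of $Z_\theta$ which is orthonormal at $\theta_0$,
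\end{itemize}
with the following property. At $\theta_0$, the $\theta$-derivatives of each order $d\ge0$ of $D\Phi_\theta$ in $L^\infty$, and of $w_\theta\circ\Phi_\theta$ and $z_{i,\theta}\circ\Phi_\theta$ in $\HH$, are bounded by $C_d\Lambda^{C_d}$. Below, $\Phi_\theta$ will translate the cores of the bubbles, so that derivatives with respect to their centres cost no negative power of $\mu$.

\begin{lemma}\label{LS}
Let $\lambda$ stay in a bounded set and let the family be $\Lambda$-regular. Suppose that $\Pi_{Z^\perp}\nabla^2E_\lambda(w)$ has a uniformly bounded inverse on $Z^\perp$. Suppose also that $\|\Pi_{Z^\perp}\nabla E_\lambda(w)\|\le\ve\le c\Lambda^{-C}$, with $c$ small and $C$ large. Then there is a unique small $\phi_\theta\in Z_\theta^\perp$ with $\nabla E_\lambda(w_\theta+\phi_\theta)\in Z_\theta$. It depends smoothly on all parameters, and $\|\phi_\theta\|\lesssim\ve$. The functions $u_\theta=w_\theta+\phi_\theta$ and $F(\theta)=E_\lambda(u_\theta)$ have the following properties.
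\begin{enumerate}
\item[(a)] $F=E_\lambda(w)+O(\Lambda^C\ve^2)$, and $|D^dF|\le C'_d\Lambda^{C'_d}$ for every $d$.
\item[(b)] If the vectors $\Pi_Z\partial_\theta u$ span $Z$, then every critical point of $F$ gives a solution $u$ of \eqref{BN}. If they form a basis of $Z$, then $\ker\nabla^2E_\lambda(u)=\partial_\theta u\,(\ker D^2F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The existence of $\phi$ and the first part of (a) follow from the contraction principle and Taylor's formula. The function $\phi\circ\Phi_\theta$, together with its Lagrange multipliers, is a critical point of
\[
(\psi,c)\mapsto E_\lambda(w_\theta+\psi\circ\Phi_\theta^{-1})-\sum_ic_i\langle\psi\circ\Phi_\theta^{-1},z_{i,\theta}\rangle .
\]
After the change of variables $x=\Phi_\theta(x')$, this is a polynomial of degree four in $(\psi,c)$. The $\theta$-derivatives of its coefficients at $\theta_0$ and the inverse of its Hessian are bounded by powers of $\Lambda$. Repeated differentiation of the critical point equation gives the second part of (a).

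The first claim in (b) follows from $\partial_\theta F=\langle\nabla E_\lambda(u),\Pi_Z\partial_\theta u\rangle$. Differentiating $\Pi_{Z^\perp}\nabla E_\lambda(u_\theta)=0$ at a solution gives $\nabla^2E_\lambda(u)\partial_\theta u\in Z$. Hence the splitting $\HH=\operatorname{span}\{\partial_\theta u\}\oplus Z^\perp$ is orthogonal for the Hessian form. This form equals $D^2F$ on the first summand and is nondegenerate on the second.
\end{proof}

Since $\langle\partial\phi,z_i\rangle=-\langle\phi,\partial z_i\rangle$, the spanning conditions in (b) can be checked with $w$ in place of $u$, along directions in which $\partial z_i$ is bounded.

We shall combine (a) with the Landau-Kolmogorov interpolation inequality in the following form.
\begin{enumerate}
\item[(I)] Let $\Lambda=\mu^{-o(1)}$ as $\mu\to0$. Suppose that on a ball of radius $\gtrsim1/\Lambda$ we have $|f|\lesssim\Lambda^C\mu^\alpha$ and $|D^df|\le C_d\Lambda^{C_d}$ for all $d$. Then for every $\alpha'<\alpha$ we have $\|f\|_{C^2}\lesssim\mu^{\alpha'}$ on the concentric ball of half the radius.
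\end{enumerate}

\section{The reduction and the basic estimates}

Let $J\subset(0,\infty)$ be a compact interval and $T$ a manifold. Let $v=v_{\lambda,t}\in\HH$ be smooth in $(\lambda,t,x)\in J\times T\times\overline\Omega$. Let $X=X_{\lambda,t}\subset\HH$ be subspaces which have local bases that are smooth in the same sense. Put
\[
g_\lambda(t)=-E_\lambda(v_{\lambda,t}),\qquad m_\lambda=\inf_Tg_\lambda .
\]

\begin{definition}
The family $v_{\lambda,t}$ is admissible if the following conditions hold.
\begin{enumerate}
\item[(A1)] $\nabla E_\lambda(v)\in X$, the operator $\Pi_{X^\perp}\nabla^2E_\lambda(v)$ is invertible on $X^\perp$, and the vectors $\Pi_X\partial_tv$ form a basis of $X$.
\item[(A2)] $m_\lambda$ is finite, and there is $\eta>0$ such that $\{(\lambda,t):g_\lambda(t)\le m_\lambda+\eta\}$ is compact and no $g_\lambda$ has a critical value in $(m_\lambda,m_\lambda+\eta]$.
\end{enumerate}
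\end{definition}

For an admissible family, $m_\lambda$ is attained and continuous in $\lambda$, and critical points of $g_\lambda$ give solutions of \eqref{BN}. Fix such a family and a nondegenerate $Q$ with $\gamma(Q)<\infty$. In this section constants may depend on both.

Consider the manifold
\[
\mathcal Z=\big\{(\lambda,z):\ z=(t,A,\zeta),\ \zeta\in V\cap\Omega,\ M(A)=0,\ v_{\lambda,t}(\zeta)=0,\ p<0\big\},
\]
where $p=P(A)\cdot\nabla v_{\lambda,t}(\zeta)$. The projection $\mathcal Z\to J\times T$ is a submersion. Define $\delta>0$ by $16\pi^2\delta=\min J\cdot\min_{\{M=0\}}L$, and set
\[
\Psi=\frac\lambda2L(A)+2\pi^2p,\qquad \NN=\{(\lambda,z)\in\mathcal Z:\ g_\lambda(t)\le m_\lambda+\eta,\ p\le-\delta\}.
\]
Then
\begin{equation}\label{face}
\Psi\ge4\pi^2\delta\quad\text{wherever }p\ge-2\delta .
\end{equation}

On $\NN$ the gradient $\nabla v(\zeta)$ is bounded away from zero. If interior zeros of $v$ approach a point of $\partial\Omega$, then $\nabla v$ vanishes in the limit, by Rolle's theorem along the normal. In (S2) we also have $\nabla v(0)=0$. Hence $\NN$ is compact, and there is $\rho>0$ such that on a neighbourhood of $\NN$ the balls $B_{3\rho}(R^j\zeta)$, $0\le j<\nu$, are disjoint and lie in $\Omega$. Fix a radial function $\chi\in C_c^\infty(B_\rho)$ with $\chi=1$ on $B_{\rho/2}$.

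Let $(\lambda,z)$ be near $\NN$, let $\mu$ be small, and let $|(s,\tau)|\le2$. Move $A$ along the gradient line of $M$, and $\zeta$ along the gradient line of $v|_V$, to the points $A'$ and $\xi$ at which
\[
M(A')=\sqrt\mu\,s,\qquad v(\xi)=\sqrt\mu\,\tau .
\]
The ansatz and the approximate kernel are
\[
W=\chi(\cdot-\xi)(Q_{A'})_{\mu,\xi},\qquad w=v+\Pi_{X^\perp}\Sy W,\qquad Z=X+\big\{\Sy\big(\chi(\cdot-\xi)f_{\mu,\xi}\big):f\in\mathcal K_{A'}\big\}.
\]
The two summands of $Z$ become orthogonal as $\mu\to0$.

\begin{lemma}\label{inverse}
For small $\mu$, the operator $\Pi_{Z^\perp}\nabla^2E_\lambda(w)$ has a uniformly bounded inverse on $Z^\perp$.
\end{lemma}

\begin{proof}
The operator is self-adjoint. If the claim fails, there are convergent parameters with $\mu\to0$, and $\phi\in Z^\perp$ with $\|\phi\|^2=\nu$ and $\Pi_{Z^\perp}\nabla^2E_\lambda(w)\phi=o(\|\phi\|)$.

Pass to a subsequence. The weak limit of $\phi$ lies in $X^\perp$. Every fixed element of $X^\perp$ is at distance $o(1)$ from $Z^\perp$, so it can be used as a test function. By (A1) the weak limit is zero.

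Next let $\psi$ be the weak limit in $D^{1,2}(\R^4)$ of $\mu\chi(\mu y)\phi(\xi+\mu y)$. It is orthogonal to $\mathcal K_A$. For $f\perp\mathcal K_A$, the function $\Sy(\chi(\cdot-\xi)f_{\mu,\xi})$ is at distance $o(\|\phi\|)$ from $Z^\perp$. Testing with it gives $\int\nabla\psi\cdot\nabla f=3\int Q_A^2\psi f$. Hence $\psi\in\mathcal K_A$, and so $\psi=0$.

Since both limits vanish, $\int(\lambda+3w^2)\phi^2=o(\|\phi\|^2)$. This contradicts $\langle\nabla^2E_\lambda(w)\phi,\phi\rangle=o(\|\phi\|^2)$.
\end{proof}

\begin{lemma}\label{expansion}
We have $\|\Pi_{Z^\perp}\nabla E_\lambda(w)\|\lesssim\mu^{3/2}$ and
\[
E_\lambda(w)=-g_\lambda(t)+\nu E_Q-\nu\mu^2(4\pi^2s\tau+\Psi)+O(\mu^{5/2}).
\]
\end{lemma}

\begin{proof}
Let $q=(Q_{A'})_{\mu,\xi}$ and $d=\mu+|x-\xi|$. By \eqref{far},
\[
|q|+d|\nabla q|\lesssim\mu^{3/2}d^{-2}+\mu^2d^{-3}\quad\text{in }\R^4 .
\]
In $B_\rho(\xi)$ we therefore have $|W|\lesssim\mu^{3/2}d^{-5/2}$, and also $|v|\lesssim d^{1/2}$. It follows that each of $\Delta W+W^3$, $W$, $v^2W$ and $vW^2$ is $O(\mu^{3/2})$ in $L^{4/3}$. Thus
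\[
\nabla E_\lambda(v+\Sy W)=\nabla E_\lambda(v)+O(\mu^{3/2}).
\]
The elements of $X$ are smooth, so $\|\Pi_X\Sy W\|\lesssim\|W\|_1\lesssim\mu^{3/2}$. Since $\nabla E_\lambda(v)\in X\subset Z$, we obtain the first claim. We also obtain
\[
E_\lambda(w)=E_\lambda(v+\Sy W)-\langle\nabla E_\lambda(v),\Sy W\rangle+O(\mu^3).
\]
Expanding the right-hand side gives
\[
\frac{E_\lambda(w)-E_\lambda(v)}\nu=\int\Big(\frac{|\nabla W|^2}2-\frac{W^4}4\Big)-\frac32\int v^2W^2-\frac\lambda2\int W^2-\int vW^3+O(\mu^3).
\]

The first integral is $E_Q+O(\mu^3)$, and the second is $O(\mu^3|\log\mu|)$. We have $|Q_A|\lesssim(1+|y|)^{-3}$ and $|Q_{A'}-Q_A|\lesssim\sqrt\mu\,(1+|y|)^{-2}$. Hence
\[
\int W^2=\mu^2\int\chi(\mu y)^2Q_{A'}^2\,dy=\mu^2L(A)+O(\mu^{5/2}).
\]
Finally $\int d^2|W|^3\lesssim\mu^3$. Taylor's formula and \eqref{moments} give
\begin{align*}
\int vW^3&=4\pi^2\mu M(A')v(\xi)+2\pi^2\mu^2P(A')\cdot\nabla v(\xi)+O(\mu^3)\\
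&=\mu^2(4\pi^2s\tau+2\pi^2p)+O(\mu^{5/2}).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{reduced}
There is a smooth function $G_\lambda(z,\mu)$, defined for $(\lambda,z)$ near $\NN$ and small $\mu>0$, such that uniformly as $\mu\to0$
\begin{equation}\label{G}
|G_\lambda-g_\lambda|+|\nabla_zG_\lambda-\nabla_zg_\lambda|\le C_0\mu^2,\qquad \mu\,\partial_\mu G_\lambda=2\nu\mu^2(\Psi+o(1)).
\end{equation}
Every critical point $(z,\mu)$ of $G_\lambda$ gives a solution of \eqref{BN} of the form $v_{\lambda,t}+\Sy(Q_A)_{\mu,\xi}+o(1)$ in $D^{1,2}(\R^4)$, with $\xi=\zeta+o(1)$.
\end{proposition}

\begin{proof}
In the parameters $\theta=(\log\mu,s,\tau,z)$ the family $(w,Z)$ is $1$-regular. Indeed, choose $\Phi_\theta$ to be the translation by $R^j(\xi(\theta)-\xi(\theta_0))$ on $B_{2\rho}(R^j\xi(\theta_0))$. Then the centre of $W\circ\Phi_\theta$ does not move, and the derivatives of this function in $\log\mu$ and $A'$ are bounded.

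Apply Lemma~\ref{LS}. By Lemma~\ref{expansion} and (I),
\[
\nu E_Q-F=g_\lambda(t)+\nu\mu^2(4\pi^2s\tau+\Psi)+O(\mu^{9/4})\quad\text{in }C^2 .
\]
The form $s\tau$ is nondegenerate. So $\nabla_{(s,\tau)}F$ has exactly one zero in the unit disc. This zero is smooth in $(\lambda,z,\mu)$ and tends to $0$ with $\mu$. Let $G_\lambda$ be the value of $\nu E_Q-F$ there. Then \eqref{G} holds, and critical points of $G_\lambda$ are critical points of $F$.

It remains to check the spanning condition. We may use $(t,A',\xi,\mu)$ as coordinates. In them $\partial_tw=\partial_tv+o(1)$. The vectors $\partial_{A'}w$, $\mu\partial_\xi w$ and $\mu\partial_\mu w$ are $o(1)$-close to generators of the second summand of $Z$. By (A1), Lemma~\ref{LS}(b) applies.
\end{proof}

\section{The blow-up criterion and the case of general domains}

For an admissible family we set, with $\sup\emptyset=0$,
\[
\Gamma(\lambda)=\frac1\lambda\sup\big\{|\nabla v_{\lambda,t}(x)|:\ g_\lambda(t)=m_\lambda,\ x\in V\cap\Omega,\ v_{\lambda,t}(x)=0\big\}.
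\]

\begin{theorem}\label{criterion}
Let $Q$ be nondegenerate, and suppose that $\Gamma(\lambda')<\gamma(Q)<\Gamma(\lambda'')$ for some $\lambda',\lambda''\in J$. Then there are $\lambda^j\to\overline\lambda\in J$ and solutions
\[
u_j=v+\Sy(Q_A)_{\mu_j,\xi_j}+o(1)\quad\text{in }D^{1,2}(\R^4),\qquad \mu_j\to0,\quad\xi_j\to\xi\in\Omega .
\]
Here $v=v_{\overline\lambda,t}$ is a nonzero solution, $M(A)=0$, and \eqref{resonance} holds for $Q_A$. In particular $\overline\lambda$ is a concentration value.
\end{theorem}

\begin{proof}
Let $\NN_\lambda$ be the fibre of $\NN$ over $\lambda$. It suffices to find critical points $(z_j,\mu_j)$ of $G_{\lambda^j}$ with $z_j\in\NN_{\lambda^j}$ and $\mu_j\to0$. Indeed, by \eqref{G} a limit point in $\NN$ satisfies $\nabla g_{\overline\lambda}(t)=0$ and $\Psi=0$. Then Proposition~\ref{reduced} gives all the assertions.

Suppose instead that for some $\mu_1>0$ no $G_\lambda$ has a critical point in $\NN_\lambda\times(0,\mu_1]$. After decreasing $\mu_1$ we have, by \eqref{face} and \eqref{G},
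\begin{equation}\label{mu1}
C_0\mu_1^2\le\eta/4,\qquad\partial_\mu G_\lambda>0\ \text{ wherever }p\ge-2\delta .
\end{equation}
Let
\[
\mathcal A=\{\lambda\in J:\ G_\lambda\ge m_\lambda\text{ on }\NN_\lambda\times(0,\mu']\text{ for some }\mu'\in(0,\mu_1]\}.
\]
We show that $\mathcal A$ is a nonempty, proper, open and closed subset of $J$, which is absurd.

\smallskip
{\bf Step 1.} We prove that $\lambda'\in\mathcal A$ and $\lambda''\notin\mathcal A$.

At points of $\NN_{\lambda'}$ with $g_{\lambda'}=m_{\lambda'}$ we have $\Psi\ge2\pi^2|P|\lambda'(\gamma(Q)-\Gamma(\lambda'))>0$. By \eqref{G}, $G_{\lambda'}\ge g_{\lambda'}$ near these points when $\mu$ is small. On the rest of $\NN_{\lambda'}$ the difference $g_{\lambda'}-m_{\lambda'}$ has a positive lower bound. So $\lambda'\in\mathcal A$.

For $\lambda''$, choose a minimizer $t$ and a zero $\zeta\in V\cap\Omega$ with $|\nabla v(\zeta)|>\lambda''\gamma(Q)$. Choose $A$ attaining \eqref{gamma}, rotated so that $P(A)$ points in the direction of $-\nabla v(\zeta)$. Then $\Psi<0$, and $z\in\NN_{\lambda''}$ by \eqref{face}. Thus $G_{\lambda''}(z,\mu)<m_{\lambda''}$ for all small $\mu$.

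\smallskip
{\bf Step 2.} We prove that $\mathcal A$ is open.

Extend $G_\lambda$ by $g_\lambda$ at $\mu=0$. Consider a minimum point of $G_\lambda$ on $\NN_\lambda\times[0,\mu']$ with $0<\mu<\mu'$ and value at most $m_\lambda$. There $\partial_\mu G_\lambda=0$, so \eqref{mu1} gives $p<-2\delta$ and $g_\lambda<m_\lambda+\eta$. Such a point would be interior, hence critical. So there is no such point.

It follows that $\lambda\in\mathcal A$ if and only if $G_\lambda>m_\lambda$ on some slice $\NN_\lambda\times\{\mu'\}$ with $0<\mu'\le\mu_1$. In that case $G_\lambda>m_\lambda$ on all of $\NN_\lambda\times(0,\mu']$. The condition on a slice is open in $\lambda$ because $\NN$ is compact.

\smallskip
{\bf Step 3.} We find $\mu_2>0$ such that $G_\lambda\ge m_\lambda$ on $\NN_\lambda\times(0,\mu_2]$ for every $\lambda\in\mathcal A$.

We use a product metric $dz^2+d\mu^2$. By compactness there is $b>0$ such that on $\NN\times[\mu_1/2,\mu_1]$ we have $|\nabla G_\lambda|\ge b$, and $\partial_\mu G_\lambda\ge b$ where $p\ge-2\delta$. Fix $\mu_2<\mu_1/2$ with $2C_0\mu_2^2<b\mu_1/4$.

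Let $\lambda\in\mathcal A$ and drop it from the notation. Suppose that $G(z_0,\mu_0)<m$ for some $\mu_0\le\mu_2$. On the segment $\ell=\{z_0\}\times(0,\mu_0]$ we then have $G<m+2C_0\mu_2^2$.

By Step 2 there are $\mu'<\mu_1/2$ and $\beta>0$ such that $G\ge m$ for $\mu\le\mu'$ and $G\ge m+3\beta$ for $\mu=\mu'$. By (A2) and \eqref{G} we can choose $\mu''<\mu'$ such that $C_0(\mu'')^2\le\beta$ and $\nabla_zG\neq0$ on $\{\mu=\mu'',\ g\ge m+\beta\}$.

There is a smooth vector field $Y$ near $\NN_\lambda\times(0,\mu_1]$ with $|Y|\le1$ such that
\begin{enumerate}
\item[(i)] $dG(Y)<0$ everywhere, and $dG(Y)\le-b/2$ for $\mu\ge\mu_1/2$;
\item[(ii)] $Y=-\partial_\mu$ near $\{p=-\delta\}$;
\item[(iii)] $d\mu(Y)<0$ on $\{\mu=\mu'',\ g\ge m+\beta\}$.
\end{enumerate}
Indeed, these conditions are convex. Locally they are met by normalizing one of $-\partial_\mu$, $-\nabla_zG-\ve\partial_\mu$ and $-\nabla G$. A partition of unity gives $Y$.

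Follow the orbits of $Y$ which start on $\ell$, as long as $0<\mu<\mu_1$. By (ii) they do not cross $\{p=-\delta\}$. Along them $g\le G+\eta/4<m+\eta$. So they remain over $\NN_\lambda$. Say that an orbit has type I if it meets $\{\mu<\mu''\}$, and type II if it meets $\{G<m\}$. Both types occur, and both are open conditions on the starting point.

Every orbit has a type. By (i), an orbit cannot stay forever in a compact set. If it is not of type I, it therefore runs from $\mu_1/2$ to $\mu_1$. This lowers $G$ by at least $b\mu_1/4$, so the orbit is of type II.

No orbit has both types. Once $G<m$, the orbit stays in $\{\mu>\mu'\}$. On the other hand, suppose an orbit leaves $\{\mu<\mu''\}$ through the slice $\mu=\mu''$. By (iii) it does so at a point with $g<m+\beta$, where $G<m+2\beta$. It can then never reach the slice $\mu=\mu'$, and so it stays in $\{G\ge m\}$.

This contradicts the connectedness of $\ell$.

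\smallskip
{\bf Step 4.} We prove that $\mathcal A$ is closed.

Let $\lambda\notin\mathcal A$. Then the minimum of $G_\lambda$ on $\NN_\lambda\times[0,\mu_2]$ is less than $m_\lambda$. At a minimum point $(z,\mu)$ we have $\mu>0$ and $\partial_\mu G_\lambda\le0$. By \eqref{mu1}, $p<-2\delta$ and $g_\lambda<m_\lambda+\eta$ there. Since $\mathcal Z\to J$ is a submersion, for $\tilde\lambda$ near $\lambda$ there is $\tilde z\in\NN_{\tilde\lambda}$ near $z$, and $G_{\tilde\lambda}(\tilde z,\mu)<m_{\tilde\lambda}$. By Step 3, $\tilde\lambda\notin\mathcal A$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{general}:}\quad
We work in (S1). Let $X$ be the eigenspace of $\lambda_i$ and let $T$ be a small open ball of $X$ centred at $0$. Apply the analytic implicit function theorem in $C^{2,\alpha}(\overline\Omega)$. For $\lambda$ near $\lambda_i$ and $t\in T$ it gives a unique small $\psi\in X^\perp$ with $\nabla E_\lambda(t+\psi)\in X$, and $\psi=O(|t|^3)$. By elliptic regularity $v_{\lambda,t}=t+\psi$ is smooth, and it satisfies (A1). The function
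\[
g_\lambda(t)=-\frac{\lambda_i-\lambda}2\int_\Omega t^2+\frac14\int_\Omega t^4+O(|t|^6)
\]
is analytic in $(\lambda,t)$. For $\lambda$ slightly below $\lambda_i$ we have $m_\lambda<0$, and $\{g_\lambda\le0\}\subset\{|t|\le C\sqrt{\lambda_i-\lambda}\}$.

Let $(\lambda,t)$ range over a small closed ball around $(\lambda_i,0)$. The pairs $(\lambda,g_\lambda(t))$ with $\nabla g_\lambda(t)=0$ form a compact subanalytic subset of $\R^2$ \cite{BM}. Its vertical fibres are finite, because an analytic function has finitely many critical values on a compact set. Hence, over some interval $I=(\lambda_i-\ve_1,\lambda_i)$, this set is a finite union of disjoint continuous graphs. So (A2) holds on every compact interval $J\subset I$. We may assume that $\ve_1<\min\{\ve,\lambda_i-\lambda_{i-1}\}$.

Fix $\lambda''\in I$. A minimizer of $g_{\lambda''}$ gives a nontrivial solution $v$, which changes sign because $\lambda''>\lambda_1$. There is a ball in $\{v>0\}$ whose closure lies in $\Omega$ and touches $\{v=0\}$. Hopf's lemma then gives $\Gamma(\lambda'')>0$.

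By Theorem~\ref{crown} and Lemma~\ref{small} there is a nondegenerate $Q$ with $\gamma(Q)<\Gamma(\lambda'')$. Since $\Gamma(\lambda)\lesssim\sqrt{\lambda_i-\lambda}$, there is $\lambda'\in(\lambda'',\lambda_i)$ with $\Gamma(\lambda')<\gamma(Q)$. Now apply Theorem~\ref{criterion} on $[\lambda'',\lambda']$. The profile $Q_A$ changes sign because $\int Q_A^3=0$.\hfill$\Box$

\section{The density of the concentration values in the ball}

In this section we work in (S2), and $J=[a,b]\subset(0,\infty)\setminus\sigma(-\Delta)$ with $a<b$.

\begin{proposition}\label{ring}
For all large $n$ there is an admissible family over $J$ such that
\[
\log\Gamma(\lambda)=-(1+o(1))\frac{n^2}{3\lambda}\quad\text{as }n\to\infty,\text{ uniformly in }\lambda\in J .
\]
\end{proposition}

Write the Dirichlet Green function of $-\Delta-\lambda$ in the ball as
\[
\mathcal G(x,y)=\frac{\Theta(|x-y|)-H(x,y)}{4\pi^2},\qquad\Theta(s)=-\frac{\pi\sqrt\lambda}{2s}Y_1(\sqrt\lambda\,s),
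\]
where $Y_1$ is the Bessel function of the second kind and $H$ is smooth. Then $|\mathcal G(x,y)|\lesssim|x-y|^{-2}$ and
\begin{equation}\label{Theta}
\Theta(s)=s^{-2}-\frac\lambda2\log s+\mathrm{const}+O(s)\quad\text{as }s\to0 .
\end{equation}
For $\xi\in V$ with $|\xi|=r$, let $K(r)=K_1(r)+K_2(r)$, where
\[
K_1(r)=-\sum_{j=1}^{2n-1}(-1)^j\Theta(|\xi-R^j\xi|),\qquad K_2(r)=\sum_{j=0}^{2n-1}(-1)^jH(\xi,R^j\xi).
\]
The symbol $O_n(\cdot)$ denotes a bound up to a factor $Cn^C$. The next lemma is proved in the Appendix.

\begin{lemma}\label{K}
For large $n$, $K'$ has exactly one zero $r_\lambda$ in $[1-n^{-1/2},1-4/n]$. It satisfies
\[
K(r_\lambda)=\Big(\frac16+o(1)\Big)n^2,\qquad K''(r_\lambda)\ge\frac{n^3}4,
\]
uniformly in $\lambda\in J$. Each derivative of $H$ is $O_n(1)$ for $|x|,|y|\le1-2/n$.
\end{lemma}

\noindent\textbf{Proof of Proposition~\ref{ring}:}\quad
Let $\xi=r(\cos\vartheta,\sin\vartheta,0,0)$, and let
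\[
\frac12\le r\le1-\frac3n,\qquad-\frac{n^2}a\le\log\mu\le-\frac{n^2}{9b}.
\]
In this range $n=\mu^{-o(1)}$ and $\log\mu=O_n(1)$. Put $U_0=U_{\mu,\xi}$, and let $w\in\HH$ solve
\[
(-\Delta-\lambda)w=\Sy U_0^3 .
\]
Let $\chi_n$ be a radial cut-off function supported in $B_{1/(4n)}(\xi)$, equal to $1$ on $B_{1/(8n)}(\xi)$, and obtained by scaling a fixed one. Let $Z$ be spanned by the three functions $\Sy(\chi_nf_{\mu,\xi})$ with $f=U+y\cdot\nabla U$, $\partial_1U$, $\partial_2U$. Let $\Sigma$ be the sector of the ball in which the polar angle of $(x_1,x_2)$ differs from $\vartheta$ by less than $\pi/(2n)$.

\smallskip
{\bf Step 1.} We estimate the error and the energy of $w$.

The difference $w-\Sy U_0$ has boundary values $O_n(\mu)$, and $(-\Delta-\lambda)(w-\Sy U_0)=\lambda\Sy U_0$. Since $\int_\Omega|x-y|^{-2}U_0(y)\,dy\lesssim\mu|\log\mu|$, this difference is $O_n(\mu)$ in $\Omega$. Hence
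\begin{equation}\label{wU}
w=U_0+O_n(\mu)\quad\text{in }\Sigma .
\end{equation}
So $w^3-\Sy U_0^3=O_n(\mu U_0^2+\mu^3)$ in $\Sigma$. As $\|U_0^2\|_{4/3}\lesssim\mu$, we get $\|\nabla E_\lambda(w)\|=O_n(\mu^2)$.

Let $\mathcal I=\int_\Omega wU_0^3$. The quadratic part of $E_\lambda(w)$ equals $n\mathcal I$. By \eqref{wU}, $\int_\Sigma w^4=4\mathcal I-12E_U+O_n(\mu^4)$. Therefore
\[
\frac{E_\lambda(w)}{2n}=3E_U-\frac{\mathcal I}2+O_n(\mu^4),\qquad\mathcal I=\sum_{j=0}^{2n-1}(-1)^j\iint U_0^3(x)\,\mathcal G(x,R^jy)\,U_0^3(y)\,dx\,dy .
\]
Restricting $x$ and $y$ to $B_{1/(8n)}(\xi)$ changes $\mathcal I$ by $O_n(\mu^4)$. We have $\int_{\R^4}U_0^3=4\pi^2\sqrt8\,\mu$ and $\int_{\R^4}|x-\xi|U_0^3\lesssim\mu^2$. So all kernels except $\Theta(|x-y|)$ may be frozen at $x=y=\xi$, with an error $O_n(\mu^3)$. For that remaining kernel we use \eqref{Theta}, scaling, and the equation for $U$. The result is
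\[
\mathcal I=4E_U-32\pi^2\mu^2\Big(K(r)+\frac\lambda2\log\mu+c_\lambda\Big)+O_n(\mu^3),
\]
where $c_\lambda$ is a smooth function of $\lambda$ alone. Thus
\begin{equation}\label{ringenergy}
\frac{E_\lambda(w)}{2n}=E_U+16\pi^2f_0+O_n(\mu^3),\qquad f_0=\mu^2\Big(K(r)+\frac\lambda2\log\mu+c_\lambda\Big).
\end{equation}

{\bf Step 2.} We construct the family.

Elements of $\HH$ contain only angular frequencies of modulus at least $n$. Hence $\|\phi\|_2\le\|\phi\|/n$ on $\HH$. If $\|\phi\|^2=2n$, it follows that $\|\chi_n\phi\|\lesssim1$ and $\lambda\int\phi^2=o(\|\phi\|^2)$. Also $n\mu\to0$. By \eqref{wU}, the rescaling argument of Lemma~\ref{inverse} therefore applies with $Q=U$ and the cut-off $\chi_n$. It shows that $\Pi_{Z^\perp}\nabla^2E_\lambda(w)$ has an inverse on $Z^\perp$ which is bounded independently of $n$.

The family $(w,Z)$ is $n$-regular in $\theta=(\log\mu,r,\vartheta)$. To see this, let $\Phi_\theta$ translate the balls of radius $1/(4n)$ about the points $R^j\xi$. Then $w\circ\Phi_\theta$ solves a coercive linear problem in $\HH$. The $\theta$-derivatives of its coefficients are $O_n(1)$ in $L^\infty$, and those of its right-hand side are $O_n(1)$ in $L^{4/3}$. Moreover, differentiating the equation of $w$ shows that $\mu\partial_\mu w$, $\mu\partial_{\xi_1}w$ and $\mu\partial_{\xi_2}w$ agree up to sign with the three generators of $Z$, with errors $O_n(\mu)$.

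Thus all parts of Lemma~\ref{LS} apply. By rotation invariance $F$ does not depend on $\vartheta$. By \eqref{ringenergy} and (I),
\[
\frac F{2n}=E_U+16\pi^2f_0+O(\mu^{5/2})\quad\text{in }C^2\text{ with respect to }(\log\mu,r).
\]
The function $f_0$ has a critical point at
\[
r=r_\lambda,\qquad\log\mu=-\frac2\lambda\big(K(r_\lambda)+c_\lambda\big)-\frac12=-(1+o(1))\frac{n^2}{3\lambda},
\]
with Hessian $\mu^2\operatorname{diag}(\lambda,K''(r_\lambda))$. By Lemma~\ref{K} we have $D^2f_0\gtrsim\mu^2$ on a disc of radius $n^{-C}$ about this point. Hence $F$ has exactly one critical point in this disc. It is nondegenerate and depends smoothly on $\lambda$.

We obtain solutions $v_{\lambda,\vartheta}$ which, for fixed $\lambda$, are rotations of one another. They are smooth in $(\lambda,\vartheta,x)$ by elliptic regularity. By Lemma~\ref{LS}(b), the kernel of $\nabla^2E_\lambda(v)$ in $\HH$ is $X=\R\,\partial_\vartheta v$. With $T=\R/2\pi\mathbb Z$, condition (A1) holds. Condition (A2) holds because $g_\lambda$ is constant.

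\smallskip
{\bf Step 3.} We estimate $\Gamma$.

Take $\vartheta=0$. By the uniqueness in Lemma~\ref{LS}, $v$ is even in $x_2$. Together with $v\circ R=-v$, this shows that $v=0$ on $\partial\Sigma$. By \eqref{wU} we have $\|v-U_0\|_{L^4(\Sigma)}=O_n(\mu)$. Let $v^-$ be the negative part of $v|_\Sigma$. Testing the equation with it gives
\[
\|v^-\|^2=\lambda\|v^-\|_2^2+\|v^-\|_4^4\le o(1)\|v^-\|^2 .
\]
So $v^-=0$, and $v>0$ in $\Sigma$. Hence the nodal set of $v$ consists of the walls of the $2n$ sectors.

Within distance $1/(4n)$ of the walls, the $L^4$ norm of $v$ is $O_n(\mu)$. Elliptic estimates up to the boundary then give $|\nabla v|=O_n(\mu)$ on the walls.

For a lower bound, consider the ball with centre $\xi$ and radius $r\sin(\pi/(2n))$. It lies in $\Sigma$ and touches a wall at a point $x_0\in V\cap\Omega$. In this ball $v>0$ and $-\Delta v\ge v^3$, and $\int_{B_\mu(\xi)}v^3\gtrsim\mu$. Comparison with the Green potential of $v^3$ in the ball gives $|\nabla v(x_0)|\gtrsim n^3\mu$.

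Therefore $\log\Gamma(\lambda)=\log\mu+O(\log n)$, and the proposition follows.\hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem~\ref{dense}:}\quad
Every nonempty open subinterval of $(0,\infty)$ contains an interval $J=[a,b]$ as above. Let $\lambda_*=(a+b)/2$. In (S2) the number $\gamma(Q_k)$ does not depend on $n$. Let $k\to\infty$ through indices for which $Q_k$ is nondegenerate, and take
\[
n=\Big\lfloor\sqrt{3\lambda_*\,|\log\gamma(Q_k)|}\Big\rfloor .
\]
By Lemma~\ref{small}, $n\to\infty$. The family of Proposition~\ref{ring} satisfies
\[
\log\Gamma(\lambda)=(1+o(1))\frac{\lambda_*}\lambda\log\gamma(Q_k).
\]
Hence $\Gamma(a)<\gamma(Q_k)<\Gamma(b)$ for some $k$. Fix this $k$ and the corresponding $n$, and apply Theorem~\ref{criterion}.\hfill$\Box$

\section{Appendix: Two estimates}

\noindent\textbf{Proof of Lemma~\ref{small}:}\quad
Let $x_0\in V$ be a zero of an entire solution $Q$. The inverted solution $|y|^{-2}Q(x_0+y/|y|^2)$ has $M=0$ and $P=\nabla Q(x_0)$. The ratio $L/|P|$ is invariant under translations, dilations and reflections. So in both settings
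\begin{equation}\label{gammabound}
\gamma(Q)\le\frac1{4\pi^2|\nabla Q(x_0)|}\int_{\R^4}\frac{Q(x)^2}{|x-x_0|^4}\,dx .
\end{equation}

It suffices to argue along subsequences on which $k^2\delta_k\to\alpha>0$. By Theorem~\ref{crown}, the functions $q_k(y)=Q_k(a_0+y/k)$ converge to
\[
q(y)=\sqrt8\,\Big(\frac12-\alpha\sum_{j\in\mathbb Z}|y-2\pi je_2|^{-2}\Big),
\]
locally uniformly away from the poles. The convergence is in $C^1_{loc}$ because $-\Delta q_k=k^{-2}q_k^3$. For $t>0$, $q(te_1)$ increases from $-\infty$ to $\sqrt2$ with positive derivative. Let $t_0$ be its zero. Then $Q_k$ has a zero $x_k=a_0+(t_0+o(1))e_1/k\in V$, and $|\nabla Q_k(x_k)|\gtrsim k$.

In $B=B_{t_0/(2k)}(x_k)$ we have $|Q_k|\lesssim k|x-x_k|$. So $B$ contributes $O(1)$ to the integral in \eqref{gammabound}. At any point $x$, the sum of all the $U_{\delta_k,a_j}$ except the one with nearest centre is $O(U)$. Hence $Q_k^2\lesssim U^2+\sum_jU_{\delta_k,a_j}^2$. For $|j|\le k/2$ we have $d_j=|a_j-x_k|\gtrsim(1+|j|)/k$. Therefore
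\[
\int_{\R^4\setminus B}\frac{Q_k^2}{|x-x_k|^4}\,dx\lesssim\log k+\sum_j\frac{\delta_k^2\log k}{d_j^4}\lesssim\log k .
\]
This gives $\gamma(Q_k)\lesssim k^{-1}\log k$.\hfill$\Box$

\medskip
\noindent\textbf{Proof of Lemma~\ref{K}:}\quad
We have $|\xi-R^j\xi|=2r\sin(j\pi/(2n))$ and $\sum_{j=1}^{d-1}\sin^{-2}(j\pi/d)=(d^2-1)/3$. The function $\Theta(s)-s^{-2}$ is $O(1+|\log s|)$, and its first two derivatives with respect to $\log s$ are bounded for $s\le2$. Hence
\begin{equation}\label{K1}
K_1(r)=\frac{2n^2+1}{12r^2}+O(n)\quad\text{in }C^2([1/2,1]).
\end{equation}

Let $\kappa=\sqrt\lambda$, and let $\omega$ be the angle between $x$ and $y$. Gegenbauer's addition theorem \cite[\S11.4]{W} gives
\[
H(x,y)=\sum_{l\ge0}\alpha_l\,h_l(|x|)h_l(|y|)\sum_{i=0}^l\cos\big((l-2i)\omega\big),
\]
where
\[
\alpha_l=-\pi(l+1)J_{l+1}(\kappa)Y_{l+1}(\kappa),\qquad h_l(r)=\frac{J_{l+1}(\kappa r)}{rJ_{l+1}(\kappa)} .
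\]
The Bessel functions $J_{l+1}(\kappa)$ do not vanish, since $\lambda\notin\sigma(-\Delta)$. By the series for the Bessel functions, $\alpha_l\to1$ and $r^{-l}h_l(r)=1+O(1/l)$ in every $C^d([0,1])$ as $l\to\infty$. This proves the bounds on the derivatives of $H$.

Summing over $\omega=j\pi/n$ with alternating signs, we find
\[
K_2(r)=2n\sum_lN_l\,\alpha_l\,h_l(r)^2,\qquad N_l=\#\{0\le i\le l:\ l-2i\equiv n\bmod2n\}.
\]
Here $N_l=0$ for $l<n$, and $N_l\le l+1$. Also $N_l\ge1$ if $l\ge n$ and $l-n$ is even. So for large $n$ all terms are nonnegative, and termwise differentiation gives
\[
K_2'\ge nK_2,\qquad K_2''\ge nK_2'\qquad\text{on }[1/2,1).
\]

The series shows that $K_2'(1-n^{-1/2})\to0$. The terms with $n\le l\le2n$ show that $K_2'(1-4/n)\gtrsim n^3$. By \eqref{K1}, $K'$ changes sign between these two points. At any zero between them we have $K_2'=-K_1'=(\frac13+o(1))n^2$. Consequently $K_2=O(n)$ and $K''\ge n^3/4$ there. So the zero is unique, and the value of $K$ follows from \eqref{K1}.\hfill$\Box$

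\end{document}
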